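\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{{\bf #1}}
\newcommand{\md}{m_{\rm D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\SW}{S_{\rm W}}
\newcommand{\lmax}{l_{\rm max}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf A local Langevin equation for hot non-Abelian\\[2mm]
gauge fields with a single frequency scale}

\vspace{2cm}
{\bf Abstract}
\end{center}

\noindent
The Boltzmann equation for hot non-Abelian gauge fields at momenta of
order $g^2T$ contains the frequencies $gT$, $g^2T$ and $g^4T$.
B\"odeker removed the first by power counting and left open whether the
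second decouples. Both are eliminated here, non-perturbatively and with
error bounds, on a lattice of spacing $a$. Wilson loop correlators and
the Chern-Simons diffusion rate are shown to agree with those of
Arnold's non-local Langevin equation, up to corrections suppressed by
$(a\md)^{-2}\propto g^2$. The bounds are uniform in the time, the volume
and the number of multipoles, and they require no gap in the slow
dynamics. We then replace the non-local equation, with exponentially
small error, by a local one which contains only the gauge field. It has
the single frequency scale $g^4T$ and is accurate to all orders in
$1/\log(1/g)$. Odd and even multipole truncations are shown to give
convergent lower and upper bounds on the leading order sphaleron rate.
\end{titlepage}

A small gauge coupling $g$ does not make a hot non-Abelian plasma
entirely perturbative. Magnetic fields with momenta of order $g^2T$
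interact strongly at any temperature $T$ \cite{linde}. Their equal time
correlators are given by 3-dimensional Yang-Mills theory. Their
evolution in real time is damped by the particles with momenta of order
$T$, and is therefore slow, with frequencies of order $g^4T$ up to
logarithms \cite{asy,ll}. This evolution fixes the diffusion rate of the
Chern-Simons number, or sphaleron rate, and with it the rate of
electroweak baryon number violation in the early universe
\cite{rubakov}.

At leading order in $g$ these fields obey B\"odeker's equations \cite{ll}
\begin{equation}
 D_\mu F^{\mu\nu}=\md^2\int_{\vec v}v^\nu W,\qquad
 (C+v\cdot D)W=\vec v\cdot\vec E+\xi .
 \label{boltzmann}
\end{equation}
Here $W(x,\vec v)$ is the color distribution of hard particles moving in
the direction $\vec v$, $v^\mu=(1,\vec v)$, $\int_{\vec v}$ is the
angular average, and $\md\sim gT$ is the Debye mass. The collision
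operator $C$ multiplies the spherical harmonics of degree $l$ by numbers
$c_l$. One has $c_0=0$, while the others are positive and of order
$g^2T\log(1/g)$. The noise $\xi$ is Gaussian and white, with covariance
$2TC/\md^2$. At leading logarithmic order one can reduce
Eq.~(\ref{boltzmann}) to
\begin{equation}
 \vec D\times\vec B=\gamma\vec E+\boldsymbol\zeta,\qquad
 \gamma=\frac{\md^2}{3c_1},
 \label{leadinglog}
\end{equation}
with white noise of covariance $2T\gamma$. This equation is the basis of
Moore's calculation of the sphaleron rate \cite{moore}. With a corrected
$\gamma$ it holds to one more order in $1/\log(1/g)$ \cite{ay}.

Two reductions have been proposed which keep all orders in the
logarithm. Arnold \cite{arnold} drops the time derivatives of $\vec E$
and $W$. He obtains Eq.~(\ref{leadinglog}) with $\gamma$ replaced by the
non-local operator
\begin{equation}
 \bar\sigma^{ij}=\md^2\int_{\vec v}v^i\,(C+\vec v\cdot\vec D)^{-1}\,v^j ,
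 \label{sigma}
\end{equation}
where $C+\vec v\cdot\vec D$ is restricted to $l\ge1$ before it is
inverted. The noise then depends on the gauge field, which makes the
equation ambiguous. Arnold fixes the ambiguity by requiring
reversibility and the correct equilibrium distribution
\cite{arnold,arnold2}. B\"odeker \cite{local} instead keeps the $l\ge2$
part $\widetilde W$ of $W$ as a dynamical field, and finds the local
equation
\begin{equation}
 \frac{3}{\md^2}(c_1+\vec v\cdot\vec D)\,\vec v\cdot\vec D\times\vec B
 +(C+v\cdot D)\widetilde W=\vec v\cdot\vec E+\xi .
 \label{multipole}
\end{equation}
It has no plasmons, but $\widetilde W$ still fluctuates with frequencies
of order $g^2T$.

The removal of the plasmons in Ref.~\cite{local} rests on power counting
and a one-loop argument. Whether the frequency $g^2T$ decouples from the
non-perturbative dynamics was left open there. A later study
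\cite{bodeker02} found that this frequency does not contribute to
$\gamma$ at next-to-leading logarithmic order, but that by power
counting it does contribute to the transverse gauge field propagator. To
our knowledge the equivalence of the three theories has not been
established beyond that order.

In this letter we prove the equivalence on a spatial lattice, without
expanding in the gauge field or in $1/\log(1/g)$. Both
Eq.~(\ref{boltzmann}) and Eq.~(\ref{multipole}) reduce to Arnold's
equation, and his prescription for the noise comes out of the
derivation. The corrections are suppressed by $g^2$, uniformly in time
and volume. This is Eq.~(\ref{result1}) for correlation functions and
Eq.~(\ref{result2}) for the sphaleron rate. We then bound the rate from
both sides, Eq.~(\ref{bracket}), and construct a Langevin equation,
Eq.~(\ref{new}), which is local like Eq.~(\ref{multipole}) but contains
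neither $\widetilde W$ nor the frequency $g^2T$.

We use the corrector method of homogenization theory \cite{ps} and
resolvent estimates of the Kipnis-Varadhan type \cite{kv}. For a fixed
number of degrees of freedom the elimination of fast variables is well
understood. This includes the drift induced by a position dependent
friction \cite{hmvw,blassel} and the limit of diffusion constants
\cite{hp}. Bounds uniform in time are known if one assumes a mixing rate
for the slow process \cite{xz}. These results do not control the
dependence on the volume, and for Yang-Mills fields a volume independent
mixing rate would itself be a non-perturbative assumption. The estimates
below use only the damping of $W$ and the locality of the interactions.

\medskip

We begin with the regularization. Take the gauge group SU($N_c$), the
gauge $A^0=0$, continuous time, and a periodic cubic lattice with
spacing $a$ and $\cV$ sites, at least three in each direction. Spherical
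harmonics are kept up to an arbitrary $\lmax\ge2$. The only assumptions
are
\begin{equation}
 \eps\equiv\frac{\sqrt3}{a\md}\le\frac14,\qquad
 h^2\equiv g^2Ta\le1,\qquad
 c\le ac_l\le c^{-1}\quad(l\ge1)
 \label{assumptions}
\end{equation}
for some $c>0$. The notation $X\lesssim Y$ means $X\le\kappa c^{-s}Y$,
where $\kappa$ and $s$ depend only on $N_c$ and on the number of
derivatives involved. They do {\em not} depend on $\eps$, $h$, $\cV$,
$\lmax$ or the time. At fixed $g^2Ta$ one has $\eps\sim g$ and
$c^{-1}\sim\log(1/g)$, so that $\lesssim\eps^2$ means of order $g^2$ up
to logarithms. The errors still vanish if $g^2Ta$ is sent to zero as a
sufficiently small power of $g$. From now on $a=1$.

Let the index $i$ stand for a link $\ell$ together with a color
generator $T^\alpha$, and define
\[
 \nabla_iF=h\,\frac{d}{ds}F({\rm e}^{{\rm i}sT^\alpha}U_\ell)\Big|_{s=0},
 \qquad [\nabla_i,\nabla_j]=f_{ijk}\nabla_k .
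\]
Repeated indices are summed. The tensor $f$ is totally antisymmetric,
and $f_{ijk}f_{ijm}=N_ch^2\delta_{km}$. An increment $\delta q$, which
corresponds to $\delta\vec A/\sqrt T$, multiplies $U_\ell$ from the left
by $\exp({\rm i}h\,\delta q_{\ell\alpha}T^\alpha)$. The magnetic energy
divided by $T$ is the Wilson action
$\SW=2h^{-2}\sum_{\Box}{\rm Re}\,\tr(1-U_\Box)$. We also need the
Levi-Civita derivative on the space of links,
$\hn_i=\nabla_i+\lambda_i$. Here $(\lambda_iV)_k=\frac12f_{ijk}V_j$ for
fields $V$ on links, and $\lambda_i=0$ for fields on sites. We
abbreviate $\hn_p=p_i\hn_i$, and similarly $\nabla_p$ and $\lambda_p$.

Write $W=(\sqrt T/\md)(w_0+\sqrt3\,\vec v\cdot\vec J+y)$, where $y$
contains the harmonics $l\ge2$. The current $J$ is placed on the links,
and $w_0$ and $y$ on the sites. Let $R_e(x)$ be the adjoint link matrix
in the direction $e$, and let $P_l$ project on degree $l$. We put
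\begin{align}
 D_ey(x)&=\tfrac12\left[R_e(x)y(x+e)-R_e(x-e)^Ty(x-e)\right],\nonumber\\
 bJ&=\sqrt3\,P_2\,\vec v\cdot\vec D\sum_e
 \tfrac12v_e\left[J_e(x)+R_e(x-e)^TJ_e(x-e)\right].
 \label{b}
\end{align}
Each term of $bJ$ is $J_\ell$ or $R_\ell^TJ_\ell$, multiplied by a
matrix independent of $U_\ell$. Since $[T^\alpha,T^\alpha]=0$, it
follows that $b$ is free of divergence,
\begin{equation}
 \nabla_i(b^Ty)_i=0\qquad\mbox{for constant }y .
 \label{divfree}
\end{equation}
On $w=(J,y)$ the operator $C+\vec v\cdot\vec D$ becomes
\[
 \cK=\begin{pmatrix}c_1&-b^T\\ b&K\end{pmatrix},
\]
where $K$ is its restriction to $2\le l\le\lmax$. The symmetric part of
$\cK$ is $C$. In particular $K^{-1}$ has norm at most $c^{-1}$.

With $p=-\vec E/\sqrt T$, Gauss' law reads $w_0=\eps D_+^Tp/\sqrt3$.
Here $D_+$ is the forward covariant difference, which generates gauge
transformations. We use this relation to eliminate $w_0$. Then
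Eq.~(\ref{boltzmann}) becomes
\begin{gather}
 \dot q=p,\qquad \dot p=-\nabla\SW+\eps^{-1}J,\nonumber\\
 \dot w+\lambda_pw=-\cK w-\eps^{-1}(Gp,0)+\xi,\qquad
 G\equiv1+\tfrac13\eps^2D_+D_+^T ,
 \label{latI}
\end{gather}
where the rescaled noise has covariance $2C\delta(t-t')$. The term
$\lambda_pw$ vanishes in the naive continuum limit. It treats the two
ends of the link carrying $J$ symmetrically. The lattice form of
Eq.~(\ref{multipole}) is
\begin{equation}
 \dot q=-\eps^2c_1\nabla S+\eps\,b^Ty+\eps\,\xi_{l=1},\qquad
 \dot y=-Ky-\eps\,b\nabla S+\xi_{l\ge2},
 \label{latII}
\end{equation}
with $S=\SW$.

Expectation values evolve with the generator $L$, the adjoint of the
Fokker-Planck operator. For Eq.~(\ref{latI}) it is
$L=L_H+\eps^{-1}L_P+L_W$, where
\begin{gather*}
 L_H=\nabla_p-\lambda_pw\cdot\partial_w-\nabla\SW\cdot\partial_p,\qquad
 L_P=J\cdot\partial_p-Gp\cdot\partial_J,\\
 L_W=-\cK w\cdot\partial_w+\partial_w\cdot C\partial_w .
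\end{gather*}
By gauge invariance $L_H$ conserves $D_+^Tp$, so that the $l=0$ part of
the Boltzmann equation is satisfied. The flows $L_H$ and $L_P$ are free
of divergence and conserve $H=\SW+\frac12p\cdot Gp+\frac12w^2$, while
$L_W$ preserves the unit Gaussian distribution of $w$. Hence
${\rm e}^{-H}$ is stationary. The links are distributed according to
${\rm e}^{-S}$ with
\begin{equation}
 S=\SW+\tfrac12\log\det G .
 \label{static}
\end{equation}
The second term is the familiar static determinant of the Debye screened
field $A_0$. In connection with Eq.~(\ref{latI}), $S$ will always mean
(\ref{static}). In Eq.~(\ref{latII}) we allow both $S=\SW$ and
(\ref{static}). Its generator is
\[
 L=-Ky\cdot\partial_y+\partial_y\cdot C\partial_y
 +\eps\,(y\cdot b\nabla-b\nabla S\cdot\partial_y)
 -\eps^2c_1\nabla^*\nabla ,
\]
where $\nabla^*V=(-\nabla_i+\nabla_iS)V_i$ is the adjoint of $\nabla$
for the weight ${\rm e}^{-S}$. By Eq.~(\ref{divfree}) the stationary
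distribution is ${\rm e}^{-H}$ with $H=S+\frac12y^2$, as in
Ref.~\cite{local}.

We treat the two theories together, with the convention that $w$ means
$y$ in Eq.~(\ref{latII}). Let $\langle F,F'\rangle$ be the equilibrium
average of $FF'$, summed over all free indices, and let $\|F\|$ be the
corresponding norm. The slow time is $\tau=\eps^2t$, and
$\cL=-\eps^{-2}L$. Two properties can be read off from the
generators.\footnote{Both theories are diffusions with smooth
coefficients in finitely many variables. Since $LH$ is bounded above,
the solutions exist for all times. Our trial functions are smooth in $U$
and polynomial in $p$ and $w$. Integrations by parts are justified by a
cutoff in $H$, which the antisymmetric part of $L$ conserves.} First,
the time reversal $\Theta$, which sends $p\to-p$ and
$y(\vec v)\to-y(-\vec v)$ at fixed $U$ and $J$, is an isometry and
satisfies $\Theta\cL\Theta=\cL^*$. Secondly,
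$\cE(F)\equiv\langle F,\cL F\rangle\ge c\,\eps^{-2}\|\partial_wF\|^2$.
An expansion in Hermite polynomials shows that the variance of $F$ with
respect to $w$ is at most the $w$-average of $|\partial_wF|^2$.
Therefore
\begin{equation}
 |\langle F,r\rangle|\le\eps\,c^{-1/2}\,\|r\|\,\cE(F)^{1/2}
 \quad\mbox{if the $w$-average of $r$ vanishes.}
 \label{poincare}
\end{equation}

The slow dynamics will be governed by the Schur complement of $K$ in
$\cK$. Write $K=C^{1/2}(1+Z)C^{1/2}$. The matrix $Z$ is antisymmetric,
changes $l$ by one unit, and has norm at most $\sqrt3/c$. Odd functions
of $Z$ do not connect $l=2$ with itself, so that
\begin{equation}
 M\equiv c_1+b^TK^{-1}b=c_1+c_2^{-1}\,b^T(1-Z^2)^{-1}b .
 \label{M}
\end{equation}
Thus $M$ is symmetric and $M\ge c$. Since $M^{-1}$ is the $l=1$ block of
$\cK^{-1}$, the mobility $\eps^2M$ is the inverse of Arnold's
conductivity (\ref{sigma}). We shall compare both theories with the
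diffusion of the links whose generator is $-\eps^2\cH$, where
\begin{equation}
 \cH=\nabla^*M\nabla .
 \label{H}
\end{equation}

\medskip

The comparison requires derivative estimates which do not deteriorate
with the volume. For a function $F(U)$ with any number of indices let
$\|F\|_k^2=\sum_{|I|\le k}\|\nabla_IF\|^2$, where $I$ runs over ordered
lists of indices. Call a matrix $X(U)$ {\em regular} if, for every $k$,
every configuration $U$ and every constant vector $u$,
\[
 \sum_{|I|=k}|(\nabla_IX)u|^2\lesssim|u|^2 .
\]
The Leibniz rule then gives $\|XF\|_k\lesssim\|F\|_k$. It also shows
that products of regular matrices are regular, and that $X^{-1}$ is
regular if its norm is $\lesssim1$.

Suppose that the blocks $X_{xx'}$ have bounded derivatives, vanish
beyond some distance $|x-x'|$, and depend only on links within that
distance. Then $X$ is regular by the Cauchy-Schwarz inequality, with
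constants polynomial in the distance. This applies to $b$, $K$, $G$,
their transposes, and $\nabla_i\nabla_j\SW$. The bounds are independent
of $\lmax$ because $|\vec v|=1$. They are independent of $h$ because
$\nabla_I\SW$ is proportional to $h^{|I|-2}$. Consequently $K^{-1}$,
$(K^T)^{-1}$, $G^{-1}$ and $M$ are regular. So is
$S_{ij}\equiv\nabla_i\nabla_jS$ for the action (\ref{static}). Indeed,
the $n$th term in the expansion of $\tr\log G$ consists of Wilson loops
of length at most $n$, with total weight $\lesssim(4\eps^2)^n$ per site,
and $4\eps^2\le\frac14$.

The force $\nabla S$ has a norm which grows with the volume. It will
only occur inside $\nabla^*$, where it can be controlled by the
commutator $[\nabla_i,\nabla_j^*]=S_{ij}-f_{ijk}\nabla_k$. This gives a
form of Bochner's identity,
\begin{equation}
 \|\nabla^*V\|^2=\langle\nabla_jV_i,\nabla_iV_j\rangle
 +\langle V_i,S_{ij}V_j\rangle-f_{ijk}\langle V_i,\nabla_kV_j\rangle .
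 \label{bochner}
\end{equation}
As a map between vectors and 2-tensors, $f$ has norm $h\sqrt{N_c}$.
Hence $\|\nabla^*V\|\lesssim\|V\|_1$. Commuting further derivatives
through $\nabla^*$ one obtains by induction
\begin{equation}
 \|\nabla^*V\|_k\lesssim\|V\|_{k+1}.
 \label{div}
\end{equation}

There is also a converse. For a field $\omega_i(U)$ define the curl
$(d\omega)_{ij}=\nabla_i\omega_j-\nabla_j\omega_i-f_{ijk}\omega_k$,
which vanishes for gradients. We claim that
\begin{equation}
 \|\omega\|_{k+1}\lesssim\|\nabla^*M\omega\|_k+\|d\omega\|_k+\|\omega\| .
 \label{elliptic}
\end{equation}
For $k=0$ put $V=M\omega$ in Eq.~(\ref{bochner}), and let $P$ be the
symmetric part of $\nabla_i\omega_j$. Then $\nabla_iV_j=(PM+Q)_{ij}$,
where $Q$ collects the antisymmetric part and the derivative of $M$, so
that $\|Q\|\lesssim\|d\omega\|+\|\omega\|$. Since
$\tr(PMPM)=\tr(M^{1/2}PM^{1/2})^2\ge c^2\,\tr P^2$, we find
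\[
 \|P\|^2\lesssim\|\nabla^*V\|^2
 +(\|Q\|+\|\omega\|)(\|P\|+\|Q\|+\|\omega\|).
\]
Solving this inequality for $\|P\|$ proves the case $k=0$. For the step
from $k-1$ to $k$, apply the estimate to $\nabla_m\omega$ and sum the
squares over $m$. One has
\begin{align*}
 \nabla^*M\nabla_m\omega&=\nabla_m\nabla^*V-S_{mj}V_j
 +f_{mjn}\nabla_nV_j-\nabla^*\big((\nabla_mM)\omega\big),\\
 (d\nabla_m\omega)_{ij}&=\nabla_m(d\omega)_{ij}
 +f_{imn}\nabla_n\omega_j-f_{jmn}\nabla_n\omega_i .
\end{align*}
In each line the terms after the first have
$\|\cdot\|_{k-1}\lesssim\|\omega\|_k$, by regularity and
Eq.~(\ref{div}). The norm $\|\omega\|_k$ is bounded by the induction
hypothesis, and Eq.~(\ref{elliptic}) follows. For $\omega=\nabla u$,
Eqs.~(\ref{div}) and (\ref{elliptic}), together with
$c\|\nabla u\|^2\le\langle u,\cH u\rangle$, imply
\begin{equation}
 \|\nabla u\|_2\lesssim\|\cH^{1/2}(1+\cH)u\|,\qquad
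 \|u\|_{2k}\lesssim\|(1+\cH)^ku\|\lesssim\|u\|_{2k}.
 \label{sobolev}
\end{equation}

\medskip

We can now eliminate the fast fields. Let $\omega_i(U)$ be smooth and
gauge covariant, and consider the line integral
$N=\int\omega\cdot dq$, taken with the midpoint rule. If
$\omega=\nabla u$ with gauge invariant $u$, then $N$ is the change of
$u$. If $\omega$ is a lattice version of $g^2\sqrt T\,\vec B/8\pi^2$,
then $N$ is the change of the Chern-Simons number, up to a sign. In the
theory (\ref{latI}) we use the definition
\begin{equation}
 \dot N=Gp\cdot\omega-\tfrac12\eps\,p_iJ_j(d\omega)_{ij}.
 \label{Ndot}
\end{equation}
This equals $p\cdot\omega$ when $D_+^T\omega=0$ and $d\omega=0$. Both
conditions hold for $\omega=\nabla u$, and they hold for the magnetic
field in the continuum. The extra terms compensate for their violation
by a lattice magnetic field.

Let $j$ be the drift of $N$ per unit slow time. Thus $j=\eps^{-2}\dot N$
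for Eq.~(\ref{latI}), and $j=\eps^{-1}y\cdot b\omega-c_1\nabla^*\omega$
for Eq.~(\ref{latII}). For $\omega=\nabla u$ one has $j=-\cL u$. We will
construct a corrector $\chi$, linear in $\omega$ and with zero average
at fixed $U$, such that
\begin{equation}
 j-\cL\chi=-\nabla^*M\omega+r,\qquad r=r_2+\eps r_1 .
 \label{key}
\end{equation}
Here $r_n$ is a combination of Hermite polynomials of degree $n$ in $w$,
so that Eq.~(\ref{poincare}) applies to $r$ and to $\Theta r$. We will
also show that
\begin{equation}
 \|\chi\|\lesssim\eps\|\omega\|_2,\qquad
 \|r\|\lesssim\|\omega\|_2,\qquad
 |\langle\Theta\chi',r\rangle|\lesssim\eps^2\|\omega'\|_2\|\omega\|_2 ,
 \label{bounds}
\end{equation}
where $\chi'$ belongs to a second field $\omega'$. The building blocks
are
\[
 V=M\omega,\qquad \phi=(K^T)^{-1}b\,\omega,\qquad \Omega=(\omega,\phi),
\]
which satisfy $\cK^T\Omega=(V,0)$ and
$\|V\|_k+\|\Omega\|_k\lesssim\|\omega\|_k$. Colons around a quadratic
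form in $w$ mean that its $w$-average is subtracted. We use repeatedly
that, for a Gaussian vector $z$ with covariance at most $1$, the
variance of $z\cdot Xz$ is at most $2\,\tr X^TX$. This applies to $w$,
and to $p$, whose covariance is $G^{-1}$.

For Eq.~(\ref{latII}) take $\chi=\eps\,y\cdot\phi$. The terms of order
$\eps^{-1}$ cancel, leaving
\[
 j-\cL\chi=-c_1\nabla^*\omega+y\cdot\nabla_{b^Ty}\phi
 -\nabla S\cdot b^T\phi-\eps c_1\,y\cdot\nabla^*\nabla\phi .
\]
By Eq.~(\ref{divfree}) the $y$-average of the second term is
$\nabla_i(b^T\phi)_i$. Since $c_1\omega+b^T\phi=V$, this is
Eq.~(\ref{key}) with
\[
 r_2=\wick{y\cdot\nabla_{b^Ty}\phi}\,,\qquad
 r_1=-c_1\,y\cdot\nabla^*\nabla\phi .
\]
Both have norm $\lesssim\|\omega\|_2$, the second by Eq.~(\ref{div}).
Moreover $\Theta\chi'$ is linear in $y$, hence orthogonal to $r_2$. This
proves Eq.~(\ref{bounds}).

For Eq.~(\ref{latI}) the plasmons make further terms necessary. Take
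\begin{gather}
 \chi=\eps\,w\cdot\Omega+\eps^2p\cdot V+\eps^2\Phi+\eps^3\Psi,\nonumber\\
 \Phi=\tfrac12\,\wick{J\cdot\hn_J\omega}+y\cdot\nabla_J\phi,\qquad
 \Psi=p\cdot\hn_{G^{-1}J}V .
 \label{chi}
\end{gather}
The five contributions to $\eps^2(j-\cL\chi)=\dot N+L\chi$ are
\begin{align*}
 \dot N&=Gp\cdot\omega-\tfrac12\eps\,(J\cdot\hn_p\omega-p\cdot\hn_J\omega),\\
 \eps L(w\cdot\Omega)&=-Gp\cdot\omega-\eps J\cdot V
   +\eps\,(J\cdot\hn_p\omega+y\cdot\nabla_p\phi),\\
 \eps^2L(p\cdot V)&=\eps J\cdot V+\eps^2(p\cdot\hn_pV-\nabla\SW\cdot V),\\
 \eps^2L\Phi&=-\eps\,(\tfrac12J\cdot\hn_p\omega+\tfrac12p\cdot\hn_J\omega
   +y\cdot\nabla_p\phi)\\
   &\quad+\eps^2(L_H+L_W)\Phi-\tfrac13\eps^3D_+D_+^Tp\cdot\partial_J\Phi,\\
 \eps^3L\Psi&=\eps^2(J\cdot\hn_{G^{-1}J}V-p\cdot\hn_pV)+\eps^3(L_H+L_W)\Psi .
\end{align*}
The terms with explicit factors $\eps^0$ and $\eps$ cancel in the sum,
and so does $p\cdot\hn_pV$. One is left with $j-\cL\chi=r_0+r_2+\eps r_1$,
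where
\begin{align*}
 r_0&=G^{-1}_{ik}(\hn_iV)_k-\nabla\SW\cdot V,\\
 r_2&=\wick{J\cdot\hn_{G^{-1}J}V}+(L_H+L_W)\Phi,\\
 r_1&=(L_H+L_W)\Psi-\tfrac13D_+D_+^Tp\cdot\partial_J\Phi .
\end{align*}
These have the indicated Hermite degrees in $w$, because $L_H$ and $L_W$
preserve the degree. To identify $r_0$, note that for any $F(U)$ and
$Y_i(U)$ the antisymmetry of $L_H$ gives
\begin{equation}
 \langle F,L_H(p\cdot Y)\rangle=-\langle\nabla F,G^{-1}Y\rangle .
 \label{paverage}
\end{equation}
The function $r_0$ is the $p$-average of $L_H(p\cdot V)$. For gauge
invariant $F$ one has $G\nabla F=\nabla F$, and therefore
$\langle F,r_0\rangle=-\langle F,\nabla^*V\rangle$. Both $r_0$ and
$\nabla^*V$ are gauge invariant, so $r_0=-\nabla^*V$. This is
Eq.~(\ref{key}).

Apart from $L_H\Phi$ and $L_H\Psi$, all terms in $\chi$, $r_1$ and $r_2$
are linear or centered quadratic forms in $(p,w)$ whose coefficients
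have norm $\lesssim\|\omega\|_1$. The term $L_H\Phi$ is linear in $p$
and a centered quadratic form in $w$. Its coefficients contain one more
derivative, so its norm is $\lesssim\|\omega\|_2$. For the last term
write $\Psi=J_m\,p\cdot Y_m$ with $Y_m=G^{-1}_{mi}\hn_iV$. Then
\[
 L_H\Psi=J_m\,L_H(p\cdot Y_m)-(\lambda_pJ)_m\,p\cdot Y_m .
\]
By Eq.~(\ref{paverage}), $L_H(p\cdot Y_m)$ equals $-\nabla^*(G^{-1}Y_m)$
plus a centered quadratic form in $p$ with coefficients $\nabla Y_m$. By
Eq.~(\ref{div}) the first term on the right therefore has norm
$\lesssim\|Y\|_1\lesssim\|\omega\|_2$. In the second, the $p$-average
contracts two indices of $f$ with $G^{-1}Y$, and the centered part
contracts one index of $f$ with $Y$. Both have norm $\lesssim\|Y\|$.
This proves the first two bounds in Eq.~(\ref{bounds}). The third
follows because $r_2$ overlaps only with $\eps^2\Theta\Phi'$, while
$\eps r_1$ and $\chi'$ each carry a factor $\eps$.

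\medskip

From here on only Eqs.~(\ref{poincare}), (\ref{key}) and (\ref{bounds})
are needed to compare correlation functions. Let $O(U)$ be smooth and
gauge invariant, and put $u(\tau)={\rm e}^{-\tau\cH}O$. Let $\chi(\tau)$
and $r(\tau)$ belong to $\omega=\nabla u(\tau)$. For $x\ge0$ one has
$\int_0^\infty d\tau\,x\,{\rm e}^{-2\tau x}\le\frac12$ and
$x^{3/2}{\rm e}^{-\tau x}\lesssim(1+\tau)^{-3/2}(1+x)^{3/2}$. With
Eq.~(\ref{sobolev}) this gives
\begin{equation}
 \sup_\tau\|\nabla u\|_2
 +\Big(\int_0^\infty\!d\tau\,\|\nabla u\|_2^2\Big)^{1/2}
 +\int_0^\infty\!d\tau\,\|\nabla\partial_\tau u\|_2\lesssim\|O\|_6 .
 \label{integrals}
\end{equation}
No gap in the spectrum of $\cH$ has been used. By Eq.~(\ref{key}) the
difference $\Delta=u+\chi-{\rm e}^{-\tau\cL}O$ obeys
\[
 (\partial_\tau+\cL)\Delta=\partial_\tau\chi-r,\qquad\Delta(0)=\chi(0).
\]
Taking the scalar product with $\Delta$ and using Eq.~(\ref{poincare}),
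\[
 \partial_\tau\|\Delta\|^2+\cE(\Delta)
 \le2\|\Delta\|\,\|\partial_\tau\chi\|+\eps^2c^{-1}\|r\|^2 .
\]
We integrate this inequality and insert Eqs.~(\ref{bounds}) and
(\ref{integrals}), with the result
\begin{equation}
 \sup_\tau\|\Delta\|^2+\int_0^\infty\!d\tau\,\cE(\Delta)
 \lesssim\eps^2\|O\|_6^2 .
 \label{energy}
\end{equation}

In a correlation function one gains a second power of $\eps$. Let primes
refer to another observable $O'$, and put $\psi'=u'+\chi'$. Time
reversal gives
$(\partial_\tau+\cL^*)\Theta\psi'=\Theta(\partial_\tau\chi'-r')$. Now
integrate the $\sigma$-derivative of
$\langle\Theta\psi'(\tau-\sigma),\Delta(\sigma)\rangle$ from $0$ to
$\tau$. Since $\chi$ and $r$ are orthogonal to all functions of $U$, one
finds
\begin{align*}
 \langle O',\Delta(\tau)\rangle
 ={}&\langle\Theta\chi'(\tau),\chi(0)\rangle
 -\langle\Theta\chi'(0),\Delta(\tau)\rangle\\
 &+\int_0^\tau\!d\sigma\,\Big[
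 \langle\Theta\chi',\partial_\tau\chi-r\rangle
 -\langle\Theta(\partial_\tau\chi'-r'),\Delta\rangle\Big].
\end{align*}
In the integral the primed functions are taken at $\tau-\sigma$ and the
others at $\sigma$. Every term on the right is
$\lesssim\eps^2\|O'\|_6\|O\|_6$. For $\langle\Theta\chi',r\rangle$ this
follows from the third bound in Eq.~(\ref{bounds}), and for
$\langle\Theta r',\Delta\rangle$ from Eqs.~(\ref{poincare}) and
(\ref{energy}). The remaining terms contain two factors with norm of
order $\eps$. In each case the time integral is bounded with the help of
Eq.~(\ref{integrals}). The left-hand side is the difference of the two
correlators. We have thus shown, for both Eq.~(\ref{latI}) and
Eq.~(\ref{latII}), that
\begin{equation}
 \sup_{t\ge0}\Big|\langle O'(0)\,O(t)\rangle
 -\langle O',{\rm e}^{-\eps^2t\cH}O\rangle\Big|
 \lesssim\eps^2\,\|O'\|_6\,\|O\|_6 .
 \label{result1}
\end{equation}
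For a Wilson loop $\|O\|_6$ is bounded by a power of its length,
independently of the volume. Correlators of several Wilson loops at
different times agree as well, with an error of order $\eps$ at most. To
see this, apply Eq.~(\ref{energy}) to each time interval in turn. The
norm $\|\cdot\|_6$ stays bounded under multiplication by a Wilson loop
and, by Eq.~(\ref{sobolev}), under ${\rm e}^{-\tau\cH}$.

The generator $-\eps^2\cH$ has the It\^o drift
$\eps^2(\nabla_jM_{ji}-M_{ij}\nabla_jS)$. This is Arnold's prescription
\cite{arnold2}. In our derivation from Eq.~(\ref{latII}) the term
$\nabla_jM_{ji}$ came from the average of $y\cdot\nabla_{b^Ty}\phi$. The
fluctuations with frequency $g^2T$ therefore do contribute at leading
order, which is compatible with Ref.~\cite{bodeker02}, but their entire
effect is contained in $\cH$. Eq.~(\ref{result1}) also shows that the
theories (\ref{latI}) and (\ref{latII}) agree with each other when the
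same static action (\ref{static}) is used. This proves the decoupling of
the plasmons proposed in Ref.~\cite{local}.

One should not expect a higher power of $\eps$. For a free transverse
mode proportional to ${\rm e}^{st}$ with momentum $\vec k$, the two
theories give $s+\eps^2(s^2+\vec k^2)[s+M(s)]=0$ and
$s+\eps^2\vec k^2M(s)=0$, where $M(s)=c_1+b^T(s+K)^{-1}b$. Their slow
roots already differ by the relative amount $\eps^2\vec k^2$.

\medskip

The sphaleron rate $\Gamma=\lim_{t\to\infty}\langle N^2\rangle/(\cV t)$
needs a separate argument, because $N$ is not a function of $U$. We take
the limit in the Abel sense,
\[
 \Gamma=\frac{2\eps^2}{\cV}\lim_{z\to0}I(z),\qquad
 I(z)=\frac{z^2}{2}\int_0^\infty\!d\tau\,{\rm e}^{-z\tau}
 \langle N(\tau)^2\rangle .
\]
The bounds below hold for both the upper and the lower limit. Adding the
gradient of a gauge invariant function to $\omega$ changes $N$ by a
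bounded amount, and affects neither $\Gamma$ nor $d\omega$. The operator
$\cH$ is elliptic on a compact connected manifold and commutes with
gauge transformations. We can therefore choose this gradient such that
$\nabla^*M\omega=0$. Then $N$ has no drift in the theory (\ref{H}), and
its variance is $2\tau\langle\omega,M\omega\rangle$. The condition
$\nabla^*M\omega=0$ is also the condition for a minimum of
$\langle\omega,M\omega\rangle$. The rate in the theory (\ref{H}) is thus
given by the standard variational formula
\begin{equation}
 \Gamma_M=\frac{2\eps^2}{\cV}\min_u\,
 \langle\omega+\nabla u,M(\omega+\nabla u)\rangle .
 \label{variational}
\end{equation}

In the theories (\ref{latI}) and (\ref{latII}) an increment $dN$ has the
mean $j\,d\tau$ if the initial point is given. By time reversal it has
the mean $-\Theta j\,d\tau$ if the final point is given. Two increments
a time $\tau$ apart therefore have the correlation
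$-\langle\Theta j,{\rm e}^{-\tau\cL}j\rangle\,d\tau^2$, and
\[
 I(z)=I_0-\langle\Theta j,(z+\cL)^{-1}j\rangle .
\]
The contact term is $I_0=0$ for Eq.~(\ref{latI}) and
$I_0=c_1\|\omega\|^2$ for Eq.~(\ref{latII}). With $\nabla^*M\omega=0$,
Eq.~(\ref{key}) reads $j=(z+\cL)\chi+\rho$, where $\rho=r-z\chi$. We
insert this twice and use that $\Theta(z+\cL)^{-1}$ is symmetric. This
gives the identity
\begin{equation}
 I(z)=I_0-\langle\Theta j,\chi\rangle-\langle\Theta\chi,\rho\rangle
 -\langle\Theta\rho,(z+\cL)^{-1}\rho\rangle .
 \label{identity}
\end{equation}

For Eq.~(\ref{latII}) the first two terms add up to
$c_1\|\omega\|^2+\langle b\omega,\phi\rangle=\langle\omega,M\omega\rangle$.
For Eq.~(\ref{latI}) one has $\Theta j=-j$, and only the parts of $\chi$
which are odd in $p$ contribute. They give
$\langle\omega,M\omega\rangle
-\frac12\eps^2\langle p_iJ_j(d\omega)_{ij},\Psi\rangle$, in which the
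correction is $\lesssim\eps^2\|\omega\|_1^2$. By Eq.~(\ref{bounds}) the
third term of Eq.~(\ref{identity}) is $\lesssim\eps^2\|\omega\|_2^2$ in
the limit $z\to0$. For the fourth put $F=(z+\cL)^{-1}\rho$ and
$\nu^2=z\|F\|^2+\cE(F)$, so that $\nu^2=\langle F,\rho\rangle$. By
Eq.~(\ref{poincare}) both $|\langle F,\rho\rangle|$ and
$|\langle F,\Theta\rho\rangle|$ are at most $\nu\eta$, where
$\eta=\eps c^{-1/2}\|r\|+z^{1/2}\|\chi\|$. Hence $\nu\le\eta$, and the
fourth term is at most $\eta^2$ in modulus. For $z\to0$ this is again
$\lesssim\eps^2\|\omega\|_2^2$. Finally, Eq.~(\ref{elliptic}) gives
$\|\omega\|_2^2\lesssim\langle\omega,M\omega\rangle+\|d\omega\|_1^2$.
Altogether, in both theories,
\begin{equation}
 |\Gamma-\Gamma_M|\lesssim\eps^2\,\Gamma_M
 +\eps^4\,\frac{\|d\omega\|_1^2}{\cV}\,.
 \label{result2}
\end{equation}
The ratio $\|d\omega\|_1^2/\cV$ is bounded independently of the volume
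for any smooth local definition of the magnetic field, with or without
smearing. Thus $\Gamma_M$, which is of order $\eps^2$, gives the rate up
to terms of order $\eps^4$.

Eq.~(\ref{variational}) is monotonic in $M$, so inequalities between
mobilities carry over to the non-perturbative rates. Let $M_n$ and
$\Gamma_n$ denote $M$ and $\Gamma_M$ for $\lmax=n$. We include
$M_1=c_1$, which corresponds to Eq.~(\ref{leadinglog}). The matrix $\cK$
is tridiagonal in $l$, with blocks $c_l$ on the diagonal, $b_l$ below it
and $-b_l^T$ above it, where $b_1=b$. Eliminating one $l$ after the
other gives a continued fraction,
\[
 M_n=\Sigma_1,\qquad
 \Sigma_l=c_l+b_l^T\Sigma_{l+1}^{-1}b_l,\qquad \Sigma_n=c_n .
\]
Raising $\lmax$ beyond $n$ increases $\Sigma_n$. Each of the $n-1$
inversions which follow reverses the inequality. Thus for all $n'>n$ one
has $M_{n'}\ge M_n$ if $n$ is odd, and $M_{n'}\le M_n$ if $n$ is even.
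Therefore
\begin{equation}
 \Gamma_1\le\Gamma_3\le\Gamma_5\le\dots\le\Gamma_\infty
 \le\dots\le\Gamma_4\le\Gamma_2 .
 \label{bracket}
\end{equation}
In particular the leading log equation, with the bare $c_1$ and the same
static action, always gives a lower bound. B\"odeker, Moore and
Rummukainen \cite{bmr} inferred such a pattern for the collisionless
theory from its free propagator, and their simulations support it.
Eq.~(\ref{bracket}) establishes it for the interacting theory with
collisions, at leading order in $g$. Alternating bounds of this kind are
known in other transport problems \cite{alternating}.

\medskip

It remains to restore locality. The only non-local factor in
Eq.~(\ref{M}) is $(1+x)^{-1}$ with $x=-Z^2$, and the spectrum of $x$
lies in $[0,3/c^2]$ for every gauge field. As in L\"uscher's treatment
of the quark determinant \cite{luscher}, we approximate the inverse by
means of the Chebyshev polynomials $T_k$. Define the polynomial $\pi_k$
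of degree $k-1$ by
\[
 1-(1+x)\pi_k(x)=\frac{T_k(1-2c^2x/3)}{T_k(1+2c^2/3)} .
\]
On the spectrum the numerator is at most one in modulus, so that
\begin{equation}
 |1-(1+x)\pi_k(x)|\le\delta_k\equiv\frac1{\cosh2k\theta},\qquad
 \sinh\theta=\frac c{\sqrt3}\,.
 \label{cheb}
\end{equation}

A first consequence is that the bounds (\ref{bracket}) converge. The
matrix $c_1+c_2^{-1}b^T\pi_k(-Z^2)b$ lies between $(1-\delta_k)M$ and
$(1+\delta_k)M$. It is the same for all $\lmax\ge k+1$, because $2k-2$
steps which start and end at $l=2$ cannot go beyond $l=k+1$. Since
$(1-\delta_k)/(1+\delta_k)=\tanh^2k\theta$, we obtain
\begin{equation}
 \Gamma_\infty\tanh^2k\theta\le\Gamma_{k+1}\le\Gamma_\infty\coth^2k\theta .
 \label{convergence}
\end{equation}

For a local Langevin equation the noise, which involves a square root of
the mobility, must be local too. We therefore put
\[
 X_k=c_2^{-1/2}(1-Z)\,\pi_k(-Z^2)\,b,\qquad M^{(k)}=c_1+X_k^TX_k .
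\]
The operator $X_k$ contains at most $2k$ covariant derivatives. In
$M^{(k)}$ the function $(1+x)^{-1}$ of Eq.~(\ref{M}) is replaced by
$(1+x)\pi_k(x)^2$. By Eq.~(\ref{cheb}),
\begin{equation}
 (1-\delta_k)^2M\le M^{(k)}\le(1+\delta_k)^2M .
 \label{sandwich}
\end{equation}
The Langevin equation with this mobility is
\begin{equation}
 \dot q_i=-\eps^2M^{(k)}_{ij}\nabla_jS+\eps^2\nabla_jM^{(k)}_{ji}
 +\eps\left(\sqrt{c_1}\,\zeta+X_k^T\zeta'\right)_i .
 \label{new}
\end{equation}
The components of $\zeta$ and $\zeta'$ are independent white noises with
covariance $2\delta(t-t')$, and the coefficients are evaluated at the
beginning of each time step. The generator is $-\eps^2\cH^{(k)}$ with
$\cH^{(k)}=\nabla^*M^{(k)}\nabla$. Thus Eq.~(\ref{new}) satisfies
detailed balance with respect to ${\rm e}^{-S}$ exactly, for every $k$.
For $S=\SW$ all its terms have finite range.

By Eqs.~(\ref{variational}) and (\ref{sandwich}), the sphaleron rate of
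Eq.~(\ref{new}) lies between $(1-\delta_k)^2\Gamma_M$ and
$(1+\delta_k)^2\Gamma_M$. For correlators put
$u={\rm e}^{-\sigma\cH}O$ and $u'={\rm e}^{-(\tau-\sigma)\cH^{(k)}}O'$.
Eq.~(\ref{sandwich}) implies that $(M^{(k)})^{-1/2}(M^{(k)}-M)M^{-1/2}$
has norm at most $2\delta_k/(1-\delta_k)$. Furthermore
$\int d\sigma\,\langle u,\cH u\rangle\le\frac12\|O\|^2$, and similarly
for $u'$. The Cauchy-Schwarz inequality then gives
\begin{align}
 \big|\langle O',({\rm e}^{-\tau\cH}-{\rm e}^{-\tau\cH^{(k)}})O\rangle\big|
 &=\Big|\int_0^\tau\!d\sigma\,
 \langle\nabla u',(M^{(k)}-M)\nabla u\rangle\Big|\nonumber\\
 &\le\frac{\delta_k}{1-\delta_k}\,\|O'\|\,\|O\| .
\end{align}
For $k\ge\theta^{-1}\log(1/\eps)$ one has $\delta_k\le2\eps^2$. Then
Eqs.~(\ref{result1}) and (\ref{result2}) hold with the local equation
(\ref{new}) in place of Arnold's. If $c$ is the smallest collision rate,
the required range is of order $\log(1/\eps)$ mean free paths.

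These results have three limitations. First, they concern the
regularized theories, with the $c_l$ as input and with a smooth lattice
definition of the Chern-Simons number. We have not optimized the
dependence on $c$, and we claim no continuum limit at fixed $g$.
Ref.~\cite{bodeker02} indicates that Eq.~(\ref{multipole}) has none.
Secondly, the bounds for Eq.~(\ref{latI}) are uniform in the volume when
the static determinant in Eq.~(\ref{static}) is retained. It adds an
exponentially decaying tail to the force in Eq.~(\ref{new}). If it is
omitted, Eq.~(\ref{variational}) only guarantees a relative change of
the rate of order $\eps^2\cV$. Thirdly, Eq.~(\ref{boltzmann}) describes
the quantum theory only at leading order in $g$, and its own corrections
are not addressed here.

In summary, both fast frequency scales of the non-Abelian Boltzmann
equation have been eliminated non-perturbatively. The plasmons and the
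multipole fluctuations affect the slow gauge fields only through the
static action and the mobility $M$, up to corrections suppressed by
$(a\md)^{-2}$ at all times and in any volume. This answers the question
left open in Ref.~\cite{local}, and shows that the equations of
B\"odeker and of Arnold describe the same dynamics. The same accuracy is
reached by Eq.~(\ref{new}), a local equation for the gauge field alone,
in which the Debye mass enters the dynamics only through the unit of
time.

\end{document}
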